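\documentclass[12pt,reqno]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ms}{m_{\star}}

\title[The `Up the River' Conjecture]
{A Short Proof of Aldous' `Up the River' Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the `Up the River' problem, in which $K$ Brownian particles,
started at $x=1$ and absorbed at the origin, share one unit of drift.
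Tang and Tsai proved Aldous' conjecture that always pushing the lowest particle
is asymptotically optimal, and saves about $\frac{4}{\sqrt\pi}\sqrt K$ particles.
We give a short, self-contained proof of their theorem,
and improve the exponent of the relative error from $\frac1{96}$ to $\frac1{24}$.
The proof compares a sum of truncated particle positions with one explicit function,
by a maximum principle.
It needs no hydrodynamic limit, free boundary problem, or coupling.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

This paper concerns the `Up the River' problem of Aldous \cite{aldous}.
A controller is in charge of $K$ Brownian particles,
each of which starts at $x=1$ and is lost on reaching the origin.
The controller may push the particles to the right at a total rate of at most one,
and wants as many of them as possible to live forever.
Formally, let $B_1,\ldots,B_K$ be independent standard Brownian motions.
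A \textbf{strategy} is a progressively measurable process $(\phi_i(t))_{i=1}^K$
with $\phi_i(t)\ge0$ and $\sum_i\phi_i(t)\le1$, and the particles evolve by
\begin{align}\label{eq:X}
	X_i(t)=1+B_i(t\wedge\tau_i)+\int_0^{t\wedge\tau_i}\phi_i(s)\,ds,
	\qquad \tau_i:=\inf\{t: X_i(t)=0\}.
\end{align}
We measure the number of survivors on the diffusive scale, by
\begin{align*}
	U_K(t):=\tfrac1{\sqrt K}\#\{i: X_i(Kt)>0\},
	\qquad
	U_K(\infty):=\lim_{t\to\infty}U_K(t).
\end{align*}
The \textbf{laggard} is the position $Z(t):=\min\{X_i(t):X_i(t)>0\}$
of the lowest survivor, with $\min\emptyset:=\infty$.
A \textbf{push-the-laggard strategy} is one that spends all the drift there:
\begin{align}\label{eq:push}
	\sum_{i:\,X_i(t)=Z(t)}\phi_i(t)=1
	\qquad\text{whenever } Z(t)<\infty.
\end{align}

\begin{remark}
Ties in \eqref{eq:push} may be broken in any way.
The filtration may also be any one in which $(B_i)_{i=1}^K$ is a Brownian motion,
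so weak solutions of \eqref{eq:X}--\eqref{eq:push} are covered.
\end{remark}

Aldous conjectured that pushing the laggard is asymptotically optimal,
and Tang and Tsai \cite{TT} proved it.
We give a new proof of their main theorem, in the following form.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\alph*)]
\item[]
\item\label{enu:up}
For each $\gamma\in(0,\frac14)$ and $n<\infty$ there is $C=C(\gamma,n)<\infty$
such that, for every strategy and every $K$,
\begin{align*}
	\Pr\big(U_K(\infty)\le\tfrac4{\sqrt\pi}+K^{-\gamma}\big)\ge1-CK^{-n}.
\end{align*}
\item\label{enu:opt}
For each $\gamma\in(0,\frac1{24})$ and $n<\infty$ there is $C=C(\gamma,n)<\infty$
such that, for every push-the-laggard strategy and every $K$,
\begin{align*}
	\Pr\big(|U_K(\infty)-\tfrac4{\sqrt\pi}|\le K^{-\gamma}\big)\ge1-CK^{-n}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{TT}, Part~\ref{enu:opt} is proved for $\gamma<\frac1{96}$.
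We do not expect $\frac1{24}$ to be sharp.
That paper also contains a second theorem,
the hydrodynamic limit of the particle density and of the laggard,
which we neither use nor reprove.
\end{remark}

The difficulty lies in the lower bound of Part~\ref{enu:opt}.
The proof in \cite{TT}, the only earlier one that we know of,
obtains it by following the scaled laggard $Z_K(t):=K^{-1/2}Z(Kt)$.
The laggard stays near the origin until $t=\frac12$,
and then tracks the free boundary of a Stefan problem.
Showing this takes local density estimates,
a stability theory for the free boundary and its expansion at $t=\frac12$,
and couplings with Atlas models that rest on \cite{DT,sar17,sar19}.

Our proof never locates the laggard.
With $X^K_i(t):=K^{-1/2}X_i(Kt)$, we study the \textbf{truncated sum}
\begin{align}\label{eq:m}
	m_K(t,x):=\frac1{\sqrt K}\sum_{i=1}^K\big(X^K_i(t)\wedge x\big),
	\qquad x\ge0.
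\end{align}
It is concave in $x$, vanishes at $x=0$, and satisfies
\begin{align}\label{eq:linear}
	m_K(t,x)\le xU_K(t),
	\qquad\text{with equality if } x\le Z_K(t).
\end{align}
A lower bound on $m_K$ is therefore a lower bound on the number of survivors.
Here is the heuristic picture under \eqref{eq:push}.
To the right of the laggard, $m_K$ receives the whole drift,
so up to noise it solves $\partial_tm=\frac12\partial_{xx}m+1$.
To the left of the laggard it equals $xU_K(t)$,
which does not change as long as the laggard is away from the origin.
Hence, wherever the laggard is, $m_K$ should stay above any function
that starts below it, is a subsolution of this equation, and is nonincreasing in time.
In Section~\ref{sect:cmp} we write down an explicit subsolution
that is nonincreasing in time after a dilation, which is enough.
Its slope at the origin is $\frac4{\sqrt\pi}$ for all $t\ge\frac12$.

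Several ingredients come from earlier work.
Bounding the number of survivors from above through a sum $\sum_i h(t,X_i(t))$
is due to Aldous \cite{aldous}, and the sharp bound at $t=\frac12$ is in \cite{TT}.
We replace the sum by a product, which gives the tail bound at once.
The identity in Proposition~\ref{prop:int} is an $x$-integrated version
of the one in \cite[Section~2]{TT},
and our comparison function is the $x$-integral of their limiting tail distribution,
frozen at $t=\frac12$.
Integrating a Stefan problem in order to hide its free boundary is a classical idea \cite{duvaut},
and a link with variational inequalities is pointed out in \cite{TT}.
Potentials such as \eqref{eq:m} play a similar role
in Root's solution of the Skorokhod embedding problem \cite{CW}.
What we add is the pathwise comparison of Section~\ref{sect:cmp}.

Among related results, \cite{MS} treats two particles,
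and \cite{BGTZ} finds the order of the number of survivors
in a variant with mean-field interaction.
Without absorption, hydrodynamic limits of the Atlas model are obtained in \cite{CDSS,AB,jettkant}.
The last two of these also use formulations that do not presuppose a regular free boundary.

\subsection*{Outline}
Section~\ref{sect:int} derives two consequences of It\^o's formula.
Section~\ref{sect:cmp} contains the comparison argument,
and Section~\ref{sect:pf} completes the proof of Theorem~\ref{thm:main}.

\section{Integral Identities}\label{sect:int}

With $\phi^K_i(t):=\phi_i(Kt)$ and $B^K_i(t):=K^{-1/2}B_i(Kt)$,
equation \eqref{eq:X} becomes
\begin{align}\label{eq:XK}
	dX^K_i=\ind_{\{X^K_i>0\}}\big(\sqrt K\phi^K_i\,dt+dB^K_i\big),
	\qquad X^K_i(0)=K^{-1/2}.
\end{align}
Let $B$ be a standard Brownian motion and $p(t,x):=(2\pi t)^{-1/2}e^{-x^2/2t}$.
We write
\begin{align*}
	P_tf(x):=\int_0^\infty\big(p(t,x-y)-p(t,x+y)\big)f(y)\,dy,\qquad x\ge0,
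\end{align*}
for the semigroup of Brownian motion killed at the origin.
It preserves order and fixes the function $y\mapsto y$.
The survival probability
\begin{align*}
	H(t,x):=P_t1(x)=\Pr(|B(t)|<x)
\end{align*}
solves $\partial_tH=\frac12\partial_{xx}H$, is concave in $x$, and satisfies
$H(t,0)=0$ and $0\le\partial_xH\le2p(t,0)$. Set
\begin{align*}
	F(t):=2p(t,0)+\int_0^t2p(s,0)\,ds=\sqrt{\tfrac2\pi}\big(t^{-1/2}+2t^{1/2}\big).
\end{align*}
The minimum of $F$ is $F(\frac12)=\frac4{\sqrt\pi}$.

Throughout, $\Vert\cdot\Vert_q$ is the $L^q(\Pr)$ norm,
and $C$ is a finite constant that may depend on the fixed exponents
but not on $K$ or on the strategy.
Since $C$ can be enlarged, probability bounds of the form $1-CK^{-n}$
need only be proved for large $K$.

\begin{lemma}\label{lem:gen}
For every strategy, and all $t,\theta>0$ and $q\ge1$,
\begin{align}
	\label{eq:gen}
	\Ex\big[(1+\theta)^{\sqrt KU_K(t)}\big]&\le\exp\big(\theta\sqrt KF(t)\big),
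\\
	\label{eq:mom}
	\Vert U_K(t)\Vert_q&\le C(q)\,(1+t^{-1/2}).
\end{align}
\end{lemma}

\begin{proof}
For $s<t$ let $\Pi(s):=\prod_{i}\big(1+\theta H(t-s,X^K_i(s))\big)$.
The $B^K_i$ are independent, so It\^o's formula gives
\begin{align*}
	d\Pi=\Pi\sum_{i=1}^K
	\frac{\theta\,\partial_xH}{1+\theta H}\big(t-s,X^K_i(s)\big)\,dX^K_i(s).
\end{align*}
As $\sum_i\phi^K_i\le1$, the drift of $\Pi$ is at most $2\theta\sqrt Kp(t-s,0)\Pi$.
Hence
\begin{align*}
	\Pi(s)\exp\Big(-\theta\sqrt K\int_0^s2p(t-r,0)\,dr\Big)
\end{align*}
is a nonnegative supermartingale.
It starts from $(1+\theta H(t,K^{-1/2}))^K\le\exp(2\theta\sqrt Kp(t,0))$.
Also $\liminf_{s\uparrow t}\Pi(s)\ge(1+\theta)^{\sqrt KU_K(t)}$,
so Fatou's lemma yields \eqref{eq:gen}.

Now take $\theta=e^b-1$ with $b:=1/(\sqrt KF(t))\le1$.
Then $\theta\le2b$, and \eqref{eq:gen} gives $\Ex\exp(U_K(t)/F(t))\le e^2$.
This proves \eqref{eq:mom} for $t\le\frac12$, and hence for all $t$,
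because $U_K$ is nonincreasing.
\end{proof}

For the rest of this section and in the next, we assume \eqref{eq:push}.
Fix $\e\in(0,\frac1{48})$ and set
\begin{align}\label{eq:param}
	T:=K^{\e},\qquad
	\eta:=K^{-\frac14+\e},\qquad
	\delta:=K^{-\frac16},\qquad
	a:=K^{-\frac1{12}+2\e}.
\end{align}
These are a time horizon, a noise level, a time step, and a length.
They are chosen so that $a\delta/\eta=K^\e$ and $a^2/\delta=K^{4\e}$.
We approximate $m_K$ by the random function
\begin{align}\label{eq:w}
	w_K(t,x):=H(t,x)+\int_0^tP_{t-s}\ind_{(Z_K(s),\infty)}(x)\,ds,
	\qquad t>0,\ x\ge0.
\end{align}
It is nonnegative, and it is continuous by dominated convergence.
By the semigroup property,
\begin{align}\label{eq:duhamel}
	w_K(t,x)=P_hw_K(t-h,\cdot)(x)+\int_{t-h}^tP_{t-s}\ind_{(Z_K(s),\infty)}(x)\,ds,
	\qquad 0<h<t.
\end{align}

\begin{proposition}\label{prop:int}
For each $n<\infty$, the event
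\begin{align*}
	\Omega_K:=\big\{|m_K(t,x)-w_K(t,x)|\le\eta,\ \forall t\in[\delta,T],\ x\in[0,K]\big\}
\end{align*}
has probability at least $1-C(\e,n)K^{-n}$.
\end{proposition}

\begin{proof}
Fix $t\in[\delta,T]$ and $x\in[0,K]$, and let $f(r,y):=P_r(\,\cdot\wedge x)(y)$.
Then $f$ solves the heat equation with $f(r,0)=0$, and
\begin{align*}
	\partial_yf(r,y)=\Pr(|y+B(r)|<x)=P_r\ind_{(y,\infty)}(x)\in[0,1].
\end{align*}
Apply It\^o's formula to $f(t-s,X^K_i(s))$, sum over $i$, and divide by $\sqrt K$.
By \eqref{eq:push},
\begin{align*}
	m_K(t,x)=\sqrt Kf(t,K^{-1/2})+\int_0^tP_{t-s}\ind_{(Z_K(s),\infty)}(x)\,ds+M,
\end{align*}
where
\begin{align*}
	M:=\frac1{\sqrt K}\sum_{i=1}^K\int_0^t
	\ind_{\{X^K_i(s)>0\}}\,\partial_yf(t-s,X^K_i(s))\,dB^K_i(s).
\end{align*}
The term $\sqrt Kf(t,K^{-1/2})$ is the average of $\Pr(|y+B(t)|<x)$ over $y\in[0,K^{-1/2}]$,
so it differs from $H(t,x)$ by at most $K^{-1/2}p(t,0)\le K^{-1/4}$.
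The quadratic variation of $M$ is at most $K^{-1/2}\int_0^TU_K(s)\,ds$.
The Burkholder--Davis--Gundy inequality and \eqref{eq:mom} therefore give
\begin{align*}
	\Vert M\Vert_{2q}^2\le C(q)K^{-1/2}\int_0^T\Vert U_K(s)\Vert_q\,ds\le C(q)K^{-1/2}T,
\end{align*}
whence $\Pr(|M|>\eta/2)\le C(q)K^{-q\e}$.
Take $q$ large and use a union bound.
With probability at least $1-CK^{-n}$, we get $|m_K-w_K|\le K^{-1/4}+\eta/2$
at all points of a grid of mesh $K^{-4}$ in $[\delta,T]\times[0,K]$,
since such a grid has at most $CK^{10}$ points.

It remains to compare two points $(t,x)$ and $(t',x')$ of the rectangle
with $0\le t-t'\le K^{-4}$ and $|x-x'|\le K^{-4}$.
With probability at least $1-CK^{-n}$,
no $B^K_i$ oscillates by more than $1/K$ on a subinterval of $[0,T]$ of length $K^{-4}$.
On this event, \eqref{eq:XK} and \eqref{eq:m} give $|m_K(t,x)-m_K(t',x')|\le3K^{-1/2}$.
Next, for $0\le g\le1$ we have $|\partial_xP_rg|\le r^{-1/2}$ and $|\partial_rP_rg|\le r^{-1}$,
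and both bounds are at most $K$ when $r\ge1/K$.
Splitting the integral in \eqref{eq:w} at $s=t'-1/K$, we obtain
$|w_K(t,x)-w_K(t',x')|\le CTK^{-3}+CK^{-1}$.
For large $K$, all these errors together are less than $\eta$.
\end{proof}

\section{The Comparison Argument}\label{sect:cmp}

The arguments of this section are deterministic. Define
\begin{align}\label{eq:ms}
	\ms(t,x):=H(t\wedge\tfrac12,x)+\int_0^{t\wedge\frac12}H(s,x)\,ds,
	\qquad
	\lambda(t):=e^{t\wedge\frac12}\in[1,2].
\end{align}
Thus $\ms$ is what \eqref{eq:w} gives for $Z_K\equiv0$, frozen at time $\frac12$.

\begin{lemma}\label{lem:ms}
For all $x\ge0$:
\begin{enumerate}[label=(\alph*)]
\item\label{enu:slope}
$\frac4{\sqrt\pi}x-x^2\le\ms(t,x)\le\frac4{\sqrt\pi}x$ whenever $t\ge\frac12$;
\item\label{enu:sub}
$\ms(t,x)\le P_h\ms(t-h,\cdot)(x)+h$ whenever $0<h<t$;
\item\label{enu:dil}
$t\mapsto\ms(t,\lambda(t)x)/\lambda(t)$ is nonincreasing on $(0,\infty)$.
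\end{enumerate}
\end{lemma}

\begin{proof}
The function $H$ depends only on $x/\sqrt t$, so $\partial_tH=-\frac x{2t}\partial_xH$.
For $0<t\le\frac12$ and $x>0$, taking the left derivative at $t=\frac12$, we thus have
\begin{align}\label{eq:key}
	\partial_t\ms=1+\tfrac12\partial_{xx}\ms=H-\tfrac x{2t}\partial_xH.
\end{align}
A concave function $g$ with $g(0)=0$ satisfies $g-xg'\ge0$.
This applies to both $H(t,\cdot)$ and $(\ms-H)(t,\cdot)$ for $t\le\frac12$.

At $t=\frac12$ the right side of \eqref{eq:key} is therefore nonnegative,
so $-2\le\partial_{xx}\ms(\frac12,\cdot)\le0$.
Together with $\ms(\frac12,0)=0$ and $\partial_x\ms(\frac12,0)=F(\frac12)$,
this proves \ref{enu:slope}.
It also proves \ref{enu:sub} when $t-h\ge\frac12$,
since $P_hg-g=\frac12\int_0^hP_sg''\,ds$ for $g=\ms(\frac12,\cdot)$.
When $t\le\frac12$, \ref{enu:sub} follows from
$\ms(t,\cdot)=P_h\ms(t-h,\cdot)+\int_0^hH(s,\cdot)\,ds$.
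The remaining case is a composition of these two.

Finally, for $t<\frac12$, \eqref{eq:key} gives
$\partial_t\ms\le H-x\partial_xH\le\ms-x\partial_x\ms$.
This says that $e^{-t}\ms(t,e^tx)$ is nonincreasing there.
For $t\ge\frac12$ the function in \ref{enu:dil} is constant.
\end{proof}

The next lemma will be used to the left of the laggard.
It expresses the fact that particles at distance $a$ from the origin
are very unlikely to be absorbed within time $\delta$.

\begin{lemma}\label{lem:slow}
For all large $K$, on $\Omega_K$,
\begin{align*}
	xU_K(t)\ge w_K(t-\delta,x)-7\eta,
	\qquad\forall t\in[2\delta,T],\ x\in[a,K].
\end{align*}
\end{lemma}

\begin{proof}
Let $u:=m_K(t-\delta,x)/x\le\sqrt K$ and $\ell(y):=y\ind_{\{y\le x\}}$.
By concavity, $m_K(t-\delta,y)\ge uy$ for $y\le x$.
As $w_K\ge0$, it follows that $w_K(t-\delta,\cdot)\ge u\ell-\eta$ on all of $\bbR_+$.
Since $P_\delta$ fixes $y\mapsto y$,
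\begin{align*}
	\tfrac x2-P_\delta\ell(\tfrac x2)
	\le\Ex\big[\tfrac x2+B(\delta);\,B(\delta)>\tfrac x2\big]
	\le2\Ex\big[B(\delta);\,B(\delta)>\tfrac x2\big]
	=2\delta\,p(\delta,\tfrac x2).
\end{align*}
For large $K$ this is at most $\eta/\sqrt K$, because $x^2/\delta\ge K^{4\e}$.
So \eqref{eq:duhamel} with $h=\delta$ gives
\begin{align*}
	w_K(t,\tfrac x2)\ge uP_\delta\ell(\tfrac x2)-\eta\ge\tfrac12m_K(t-\delta,x)-2\eta.
\end{align*}
Using \eqref{eq:linear}, we conclude that
\begin{align*}
	xU_K(t)\ge2m_K(t,\tfrac x2)\ge2w_K(t,\tfrac x2)-2\eta
	\ge m_K(t-\delta,x)-6\eta\ge w_K(t-\delta,x)-7\eta. &\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:cmp}
For all large $K$, on $\Omega_K$,
\begin{align*}
	w_K(t,x)>v(t,x):=\ms(t,x)-ax-a\lambda(t)(6+t),
	\qquad\forall t\in(0,T],\ x\ge0.
\end{align*}
\end{proposition}

\begin{proof}
Let $A$ be the set of $(t,x)\in(0,T]\times\bbR_+$ at which $w_K\le v$.
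On $A$ we have $\ms-w_K\ge ax+6a$.
On the other hand, $\ms-w_K\le\frac32$ everywhere, and
\begin{align*}
	(\ms-w_K)(t,x)&\le\int_0^tH(s,x)\,ds\le\min\{t,3x\} &&\text{for } t\le\tfrac12,
\\
	(\ms-w_K)(t,x)&\le\ms(t,x)\le3x &&\text{for } t\ge\tfrac12.
\end{align*}
Points of $A$ thus satisfy $2a\le x\le\frac3{2a}$ and $t\ge\min\{6a,\frac12\}$.
For large $K$, therefore, $A$ is a compact subset of $[2\delta,T]\times[2a,K]$.
Suppose that $A$ is nonempty, and choose $(t,x)\in A$ with $t$ minimal. Then
\begin{align}\label{eq:before}
	w_K(s,\cdot)>v(s,\cdot),\qquad\forall s\in(0,t).
\end{align}
We show that $w_K(t,x)>v(t,x)$, which is a contradiction.

(\textit{i}) Suppose that $x>Z_K(t)$.
Some particle lies in $(0,x)$ at time $t$ and its path is continuous,
so there is $z<x$ such that $Z_K(s)<z$ for all $s$ near $t$.
The integral in \eqref{eq:duhamel} is then $h-o(h)$ as $h\downarrow0$.
By Lemma~\ref{lem:ms}\ref{enu:sub},
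\begin{align*}
	P_hv(t-h,\cdot)(x)\ge\ms(t,x)-h-ax-a\lambda(t)(6+t-h)\ge v(t,x)-h+ah.
\end{align*}
Combining this with \eqref{eq:duhamel} and \eqref{eq:before}
gives $w_K(t,x)\ge v(t,x)+ah-o(h)$, which exceeds $v(t,x)$ for small $h$.

(\textit{ii}) Suppose that $x\le Z_K(t)$.
Let $r:=\lambda(t)/\lambda(t-\delta)\in[1,2]$, so that $x/r\in[a,K]$.
By the equality in \eqref{eq:linear}, and Lemma~\ref{lem:slow} at the point $x/r$,
\begin{align*}
	w_K(t,x)\ge xU_K(t)-\eta\ge r\,w_K(t-\delta,x/r)-15\eta.
\end{align*}
By \eqref{eq:before} and Lemma~\ref{lem:ms}\ref{enu:dil},
\begin{align*}
	r\,w_K(t-\delta,x/r)>r\,v(t-\delta,x/r)
	\ge\ms(t,x)-ax-a\lambda(t)(6+t-\delta)\ge v(t,x)+a\delta.
\end{align*}
Since $a\delta=K^\e\eta\ge15\eta$ for large $K$, again $w_K(t,x)>v(t,x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:pf}

We begin with Part~\ref{enu:up}.
Fix any strategy and $\gamma\in(0,\frac14)$,
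and put $\theta:=K^{-1/4}$ and $b:=\frac4{\sqrt\pi}+K^{-\gamma}\le4$.
Markov's inequality, \eqref{eq:gen} at $t=\frac12$,
and $\log(1+\theta)\ge\theta-\theta^2/2$ give
\begin{align}\label{eq:upper}
	\Pr\big(U_K(\tfrac12)>b\big)
	\le\exp\Big(\sqrt K\big(\tfrac4{\sqrt\pi}\theta-b\theta+\tfrac12b\theta^2\big)\Big)
	\le\exp\big(2-K^{\frac14-\gamma}\big).
\end{align}
Part~\ref{enu:up} follows, because $U_K(\infty)\le U_K(\frac12)$.

For Part~\ref{enu:opt}, assume \eqref{eq:push}, fix $\gamma\in(0,\frac1{24})$,
and take $\e:=\frac12(\frac1{24}-\gamma)$ in \eqref{eq:param}.
In view of Part~\ref{enu:up}, only the lower bound on $U_K(\infty)$ is needed.
We first bound $U_K(T)$.
Let $x:=\sqrt{aT}=K^{-\gamma-\e/2}$, and note that $a\le x\le1$ and $\eta\le x^2$.
On $\Omega_K$, for large $K$, we use \eqref{eq:linear},
Proposition~\ref{prop:cmp} and Lemma~\ref{lem:ms}\ref{enu:slope} to get
\begin{align}\label{eq:lower}
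	U_K(T)\ge\frac{v(T,x)-\eta}x
	\ge\frac4{\sqrt\pi}-x-a-\frac{14aT+\eta}x
	\ge\frac4{\sqrt\pi}-17x
	\ge\frac4{\sqrt\pi}-K^{-\gamma}.
\end{align}

It remains to rule out absorption after time $T$.
Let $E:=\{U_K(\frac12)\le3\}$.
Since $\frac4{\sqrt\pi}<3$, \eqref{eq:upper} gives $\Pr(E)\ge1-CK^{-n}$.
Consider
\begin{align*}
	S(t):=\sum_{i:\,X^K_i(t)>0}e^{-X^K_i(t)/3}.
\end{align*}
This process jumps only at absorption times, and only downward.
On $E$ and for $t\ge\frac12$ at most $3\sqrt K$ particles are alive,
so $S\le3\sqrt Ke^{-Z_K/3}$.
By It\^o's formula and \eqref{eq:push}, the drift of $S$ between jumps is then
\begin{align*}
	\tfrac1{18}S-\tfrac13\sqrt Ke^{-Z_K/3}\le\tfrac1{18}S-\tfrac19S=-\tfrac1{18}S.
\end{align*}
Hence $Y(t):=\ind_Ee^{t/18}S(t)$, $t\ge\frac12$, is a nonnegative supermartingale,
with $Y(\frac12)\le2K$.
If a particle is absorbed at a time $t>T$, then $S(t-)\ge1$,
so on $E$ we have $\sup Y\ge e^{T/18}$.
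By the maximal inequality $\Pr(\sup Y\ge c)\le\Ex[Y(\frac12)]/c$,
\begin{align*}
	\Pr\big(U_K(\infty)<U_K(T)\big)\le\Pr(E^c)+2Ke^{-T/18}\le CK^{-n}.
\end{align*}
Together with \eqref{eq:lower} and Proposition~\ref{prop:int},
this proves Part~\ref{enu:opt}. \qed

\end{document}
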